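# Quantum discord for all two-qubit states: A closed formula and a universal bound on the advantage of generalized measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal measurement for quantum discord is known for two-qubit $X$-states, an eleven-parameter family. We study the entire fifteen-parameter state space. One eigenvalue of a $4\times4$ matrix is shown to give the discord of every two-qubit state to within $0.007$ bit. We prove that the best POVM always improves on the best von Neumann measurement by less than $0.009$ bit. This establishes, in worst-case form, the near sufficiency of orthogonal measurements conjectured by Galve, Giorgi, and Zambrini. The bound is tight to within a factor $3/2$: an explicit $X$-state has a gap above $0.006$ bit, which also exceeds the largest previously reported error of the Ali–Rau–Alber formula. Three POVM elements suffice for $X$-states, but we prove that four are necessary on an open set of states. Finally, the known exact solutions are extended to families of thirteen and fourteen parameters.

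## I. Introduction

Quantum discord measures the part of the correlation in a bipartite state that a local measurement cannot extract [1]. Its evaluation requires an optimization over measurements, which is difficult even for two qubits.

Much of the progress concerns $X$-states. Ali, Rau, and Alber (ARA) proposed that one of two fixed von Neumann measurements is always optimal for them [2]. Sabapathy and Simon [3], and Shi *et al.* [4], reduced the problem to a single variable. The optimum is one of the two ARA measurements or a symmetric three-element POVM, and the improvement over ARA is small in the examples examined. These arguments rely on the reflection symmetries of $X$-states. For general states, Galve, Giorgi, and Zambrini conjectured from random sampling that von Neumann measurements are almost sufficient [5]. The aim of this paper is to obtain rigorous results that need no symmetry.

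Measurements act on qubit $B$, and entropies are in bits. A POVM $\Pi$ which leaves $A$ in the state $\rho_i^A$ with probability $p_i$ has conditional entropy $S^A(\Pi)=\sum_i p_iS(\rho^A_i)$. The discord is

$$
\mathcal D(\rho_{AB})=S(\rho_B)-S(\rho_{AB})+S^A_{\min},\qquad S^A_{\min}=\min_\Pi S^A(\Pi), \tag{1.1}
$$

and the classical correlation is $S(\rho_A)-S^A_{\min}$. We write $S^A_{\rm vN}$ for the minimum over von Neumann measurements. Any estimate of $S^A_{\min}$ is an equally accurate estimate of both correlations.

The paper is arranged as follows. Section II fixes notation and records two properties of the qubit entropy. Section III derives the closed formula. Sections IV and V prove the central result,

$$
0.006<\sup_{\rho_{AB}}\big(S^A_{\rm vN}-S^A_{\min}\big)<0.009 . \tag{1.2}
$$

Section VI shows that four POVM elements can be necessary, and Section VII gives the exactly solvable families. Section VIII compares the results with earlier work.

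All decimal constants in the proofs come from evaluating elementary functions at a few listed points. No numerical optimization is involved. The exact supremum in (1.2) is not determined here.

## II. Mueller matrix and the qubit entropy

Following [3], we describe the state by its Mueller matrix, taken here as $M_{ab}={\rm Tr}[\rho_{AB}\,\sigma_a\otimes\sigma_b]$ for $a,b=0,\dots,3$. For a unit vector $\mathbf n$, the projector $\Pi_{\mathbf n}=\frac12(1+\mathbf n\cdot\boldsymbol\sigma)$ corresponds to $x_{\mathbf n}=\frac12(1,\mathbf n)^T$, and

$$
Mx_{\mathbf n}=\theta(\mathbf n)\,\big(1,\mathbf r(\mathbf n)\big)^T . \tag{2.1}
$$

Here $\theta$ is the probability of the outcome and $\mathbf r$ is the Bloch vector of the conditional state. The points $\mathbf r(\mathbf n)$ trace out the correlation (or steering) ellipsoid. With $e=(1,0,0,0)^T$ we have $Me=(1,\mathbf r_A)^T$, where $\mathbf r_A$ is the Bloch vector of $\rho_A$.

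We assume that $\rho_B$ is invertible, so that $0<\theta<1$. Otherwise the state is a product and all measurements are equivalent.

By concavity of the entropy it suffices to consider rank-one POVMs, and four elements are enough [6]. Such a POVM has the form $\{c_i\Pi_{\mathbf n_i}\}$, with

$$
c_i>0,\qquad \sum_ic_i=2,\qquad\sum_ic_i\mathbf n_i=0,\qquad p_i=c_i\,\theta(\mathbf n_i). \tag{2.2}
$$

Put $u=|\mathbf r|^2$. The conditional state has entropy $h(u)=H_2\big(\frac{1-\sqrt u}{2}\big)$, where $H_2$ is the binary entropy. We have

$$
h'(u)=-\frac{\chi(u)}{2\ln2},\qquad \chi(u)=\frac{{\rm artanh}\sqrt u}{\sqrt u}.
$$

Define

$$
\Lambda(u)=u+\frac{\chi(u)}{2\chi'(u)},\qquad \varphi_\lambda(v)=h(\lambda-v^2)\quad(v\ge0), \tag{2.3}
$$

and let $g:[0,1]\to[0,1]$ be the inverse of the increasing function $1-h$.

**Proposition 1:**

(a) $g'''<0$ on $(0,1)$.

(b) $\Lambda$ decreases from $3/2$ to $1$. The function $\varphi_\lambda$ is increasing, and $\varphi_\lambda''(v)$ has the sign of $\Lambda(\lambda-v^2)-\lambda$. Hence $\varphi_\lambda$ is concave and then convex as $v$ grows, either part possibly being empty. For $\lambda\le1$ it is convex.

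*Proof:* Apply the Cauchy–Schwarz inequality to

$$
\chi(u)=\int_0^{\pi/2}\frac{\sin\phi\;d\phi}{\sqrt{1-u\sin^2\phi}}
$$

and its first two derivatives. This gives

$$
\chi\chi''>3\chi'^2 . \tag{2.4}
$$

Direct differentiation gives

$$
g'''=-(2\ln2)^3\,\frac{\chi\chi''-3\chi'^2}{\chi^5},\qquad
\Lambda'=-\frac{\chi\chi''-3\chi'^2}{2\chi'^2},\qquad
\varphi_\lambda''=\frac{2\chi'}{\ln2}\,(\Lambda-\lambda).
$$

The end values of $\Lambda$ follow from $\chi=1+u/3+\cdots$ and from $\chi/\chi'\to0$ as $u\to1$. ∎

**Remark 1:** Part (b) is essentially known. Convexity of $\varphi_1$ was used by Wootters [7], and the window $1<\lambda<3/2$ underlies Berry's analysis of symmetric qubit channels [8]. ∎

## III. A closed formula for every state

The optimization becomes exactly solvable if $h(u)$ is replaced by $\sqrt{\lambda-u}$. This is the concurrence construction of Hildebrand [9] and of Hellmund and Uhlmann [10], applied to a rescaled map. We include the proof because the seminorm is needed again later. Put

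$$
\eta={\rm diag}(1,-1,-1,-1),\qquad K_\lambda=M^T\,{\rm diag}(\lambda,-1,-1,-1)\,M .
$$

**Proposition 2** [9, 10]**:** For $\lambda\ge1$ there is a seminorm $N$ on $\mathbb R^4$ with $N(x_{\mathbf n})=\theta(\mathbf n)\sqrt{\lambda-u(\mathbf n)}$ such that every rank-one POVM satisfies

$$
\sum_ip_i\sqrt{\lambda-u_i}\ \ge\ N(e)\equiv C_\lambda, \tag{3.1}
$$

with equality for some von Neumann measurement. For $\lambda>1$ we have $C_\lambda^2=\lambda-|\mathbf r_A|^2-w$, where $w$ is the second largest eigenvalue of $\eta K_\lambda$.

*Proof:* We use the S-lemma [11]. If a quadratic form $K$ is nonnegative wherever $x^T\eta x\ge0$, then $K-w\eta\ge0$ for some $w$. If $K$ is positive at all such $x\neq0$, then $K-w\eta$ can be made positive definite.

Since $M$ maps the light cone into itself, the lemma applies to $K_\lambda$. The admissible $w$ form a compact interval. Take its left end, and set $N(x)^2=x^T(K_\lambda-w\eta)x$. As $x_{\mathbf n}$ is light-like, $N(x_{\mathbf n})$ has the stated value. Inequality (3.1) is the triangle inequality for $e=\sum_ic_ix_{\mathbf n_i}$.

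For each $w'<w$, some unit vector $x$ has $N(x)^2+(w-w')\,x^T\eta x<0$. Letting $w'\to w$ produces $z\ne0$ with $N(z)=0$ and $z^T\eta z\le0$. Normalize it as $z=(z_0,\mathbf n)^T$, with $|\mathbf n|=1$ and $|z_0|\le1$. Then $2x_{\pm\mathbf n}=(1\mp z_0)e\pm z$, so that $N(x_{\mathbf n})+N(x_{-\mathbf n})=N(e)$.

For $\lambda>1$ the strict form of the lemma applies. A Lorentz transformation then brings $K_\lambda$ to ${\rm diag}(w_1,-w_2,-w_3,-w_4)$, with $w_1>w_2\ge w_3\ge w_4$. These are the eigenvalues of $\eta K_\lambda$, and the admissible interval is $[w_2,w_1]$. ∎

Earlier bounds on discord correspond to $\lambda=1$ or $\lambda\to\infty$ [12, 13]. An intermediate value follows the entropy much more closely.

**Theorem 1:** *For any two-qubit state, let $w$ be the second largest eigenvalue of $\eta K_{1.16}$, and put*

$$
F=1.457\,\sqrt{1.16-|\mathbf r_A|^2-w}\;-\;0.576 . \tag{3.2}
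$$

*Then $F-0.007<S^A_{\min}\le S^A_{\rm vN}<F+0.007$.*

*Proof:* Let $E(v)=1.457\,v-\varphi_{1.16}(v)$ on $[0.4,\sqrt{1.16}]$. By Proposition 1, $E$ is convex and then concave. With $v=\sqrt{1.16-u}$, we have:

| $\sqrt u$ | $v$ | $E$ | $E'$ | $\Lambda(u)$ |
|---|---|---|---|---|
| 1 | 0.4 | 0.58280 | | |
| 0.97 | 0.46808 | 0.56963 | 0.00038 | 1.08 |
| 0.72 | 0.80100 | 0.58282 | 0.00023 | 1.32 |
| 0 | 1.07703 | 0.56924 | | |

The second point lies in the convex part, and its tangent shows that $E>0.5695$ there. The third point lies in the concave part, and its tangent shows that $E<0.5829$ there.

The maximum on the convex part and the minimum on the concave part occur at the ends of those parts. The inflection point obeys both of the bounds just found. Hence $0.569<E<0.583$ throughout, that is,

$$
\big|\,h(u)-1.457\sqrt{1.16-u}+0.576\,\big|<0.007\qquad(0\le u\le1). \tag{3.3}
$$

Average (3.3) over the outcomes and apply Proposition 2. If $\rho_B$ is pure, then $\eta K_\lambda$ is nilpotent, $w=0$, and the claim is (3.3) itself. ∎

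## IV. Rounding a POVM to a von Neumann measurement

Theorem 1 already bounds $S^A_{\rm vN}-S^A_{\min}$ by $0.014$. To do better, we compare a POVM with the von Neumann measurements along its own elements.

Fix a rank-one POVM $\Pi=\{c_i\Pi_{\mathbf n_i}\}$. Write $\theta_i=\theta(\mathbf n_i)$, $u_i=u(\mathbf n_i)$ and $u_i'=u(-\mathbf n_i)$. Let

$$
s=\min_i\big[\theta_ih(u_i)+(1-\theta_i)h(u_i')\big],\qquad m=1-s,\qquad \delta=s-S^A(\Pi).
$$

We want an upper bound on $\delta$. If $s=0$ or $s=1$ then $\delta\le0$, so assume $0<m<1$. Define $j_i$ and $k_i$ by

$$
j_i=1-h(u_i),\qquad \theta_ij_i+(1-\theta_i)k_i=m .
$$

The definitions of $s$ and $\delta$ give

$$
0\le1-h(u_i')\le k_i,\qquad \sum_ip_i(j_i-m)=\delta . \tag{4.1}
$$

By (2.1), $\theta^2u$ is a quadratic polynomial in $\mathbf n$, so its odd part is linear. The conditions (2.2) therefore give two sum rules:

$$
\sum_ic_i\big[\theta_i^2u_i-(1-\theta_i)^2u_i'\big]=0,\qquad \sum_ip_i\Big(2-\frac1{\theta_i}\Big)=0 . \tag{4.2}
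$$

These take the place of the symmetries available for $X$-states. We drop the index $i$ when discussing a single element.

**Proposition 3:** Suppose $j\ne m$. Let $f$ be the polynomial of degree at most two with $f(j)=u$, $f(m)=g(m)$ and $f(k)=u'$. Then $f\le1$ between $j$ and $k$.

*Proof:* Since $\varphi_1$ is convex and increasing, (3.1) gives $s\ge\varphi_1(C_1)$. Equivalently, $C_1^2\le1-g(m)$. Put $v=\sqrt{1-u}$ and $v'=\sqrt{1-u'}$. The reverse triangle inequality for the seminorm with $\lambda=1$ gives

$$
\big[\theta v-(1-\theta)v'\big]^2\le C_1^2\le1-g(m). \tag{4.3}
$$

For some constant $b$ we can write

$$
1-f\big(\tau j+(1-\tau)k\big)=\tau^2v^2+2\tau(1-\tau)\,b+(1-\tau)^2v'^2 .
$$

At $\tau=\theta$ the left side equals $1-g(m)$, so (4.3) gives $b\ge-vv'$. The right side is then nonnegative for $0\le\tau\le1$. ∎

Next we compare $g$ with a parabola. Fix $t\in(0,1)$. Let $Q$ be the quadratic with $Q(0)=0$, $Q(t)=g(t)$ and $Q'(t)=g'(t)$, and put $\Delta=Q-g$.

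By Proposition 1, $\Delta'$ is convex. Therefore every difference quotient

$$
\frac{\Delta(j)-\Delta(b)}{j-b}=\int_0^1\Delta'\big(b+\tau(j-b)\big)\,d\tau \tag{4.4}
$$

is convex in $j$. In particular $\Delta(j)/j$ is convex, with zero value and zero slope at $t$. It follows that $\Delta\ge0$ on $[0,1]$ and that $\Delta(j)/j$ increases on $[t,1]$.

**Proposition 4:** Suppose that $\Delta(j)\le\gamma(1-j)$ on $[0,t]$ and that $\Delta(m)\le\kappa\le\Delta(1)$. Put $\xi=\big(\sqrt{\Delta(1)}-\sqrt{\Delta(1)-\kappa}\big)^2$. Then

$$
Q'(m)\,\delta\ \le\ Z\equiv\max\big\{m\Delta(1),\ \gamma(1-m)+\xi\big\}. \tag{4.5}
$$

*Proof:* Whenever $\theta j+(1-\theta)k=m$, every quadratic $R$ satisfies

$$
\theta R(j)-\frac{(1-\theta)^2}{\theta}R(k)=\Big(2-\frac1\theta\Big)R(m)+(j-m)R'(m). \tag{4.6}
$$

This follows by expanding $R$ about $m$. To each POVM element attach the number

$$
T=\theta\,[Q(j)-u]-\frac{(1-\theta)^2}{\theta}\,[Q(k)-u'] .
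$$

Equations (4.1), (4.2) and (4.6) give $\sum_ip_iT_i=Q'(m)\delta$. It therefore suffices to show that $T\le Z$ for each element.

We record two facts. First, $\Delta(m)\le Z$, because $\Delta(m)\le\gamma(1-m)$ if $m\le t$ and $\Delta(m)\le m\Delta(1)$ if $m\ge t$. Second, if $k\le1$, then (4.1) gives $u'\le g(k)\le Q(k)$, and so $T\le\theta\Delta(j)$.

*Case $j\ge m$.* Here $0\le k\le m$ and $\theta\le m/j$. Convexity of $\Delta(j)/j$ on $[m,1]$ gives

$$
T\le m\,\Delta(j)/j\le\max\{\Delta(m),\,m\Delta(1)\}\le Z .
$$

*Case $j<m$.* Put $\bar\theta=(1-m)/(1-j)$ and $y=1-\bar\theta$, so that $\bar\theta j+y=m$. If $k\le1$, then $\theta\le\bar\theta$ and

$$
T\le\bar\theta\Delta(j). \tag{4.7}
$$

If $k>1$, Proposition 3 gives $f(1)\le1$. The quadratic $R=Q-f$ then has $R(j)=\Delta(j)$, $R(m)=\Delta(m)$ and $R(1)\ge\Delta(1)$. Apply (4.6) to $R$, once with $(\theta,k)$ and once with $(\bar\theta,1)$, and subtract. Using $\theta<1$, we obtain

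$$
T=\bar\theta\Delta(j)-\frac{y^2}{\bar\theta}R(1)+\Big(\frac1{\bar\theta}-\frac1\theta\Big)\Delta(m)
\ \le\ \bar\theta\Delta(j)+\frac{y\Delta(m)-y^2\Delta(1)}{1-y}. \tag{4.8}
$$

It remains to bound (4.7) and (4.8). For $j\le t$ we have $\bar\theta\Delta(j)\le\gamma(1-m)$. The last term of (4.8) is at most $\xi$, because

$$
\Delta(1)y^2-(\kappa+\xi)y+\xi=\big(y\sqrt{\Delta(1)}-\sqrt\xi\big)^2\ge0 .
$$

Thus $T\le Z$. For $t<j<m$ we have $\Delta(j)\le\Delta(m)\le\Delta(1)$. The last term of (4.8) is then at most $y\Delta(m)$, and so $T\le\Delta(m)\le Z$. ∎

It remains only to choose $t$ according to the value of $m$.

**Theorem 2:** *For every two-qubit state and every rank-one POVM $\Pi=\{c_i\Pi_{\mathbf n_i}\}$, at least one of the von Neumann measurements $\{\Pi_{\mathbf n_i},\Pi_{-\mathbf n_i}\}$ has conditional entropy below $S^A(\Pi)+0.009$. In particular,*

$$
S^A_{\rm vN}-S^A_{\min}<0.009 .
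$$

*Proof:* The Appendix covers $0<m<1$ by six intervals and gives admissible $t,\gamma,\kappa$ for each. In every case $Q'>0$ on $[0,1]$. Both $m\Delta(1)/Q'(m)$ and $[\gamma(1-m)+\xi]/Q'(m)$ are ratios of affine functions, so they are largest at an end of the interval. The resulting bounds on $\delta$ are listed in Table II, and all are below $0.009$. ∎

## V. An $X$-state with a large gap

Theorem 2 cannot be improved by much. In the basis $|00\rangle,|01\rangle,|10\rangle,|11\rangle$, consider

$$
\rho_*=\frac1{22}\begin{pmatrix}18&0&0&3\sqrt3\\0&2&0&0\\0&0&0&0\\3\sqrt3&0&0&2\end{pmatrix}. \tag{5.1}
$$

Its correlation ellipsoid has one pole at a pure state and the other at the maximally mixed state.

**Theorem 3:** *For $\rho_*$ we have $S^A_{\rm vN}=2/11$ and $S^A_{\min}<2/11-0.006$.*

*Proof:* The projector onto $\sqrt{1-x}\,|0\rangle+e^{i\phi}\sqrt x\,|1\rangle$ has

$$
\theta=\frac{9-7x}{11},\qquad u=\frac98-\frac12\Big(y+\frac12\Big)^2,\qquad y=\frac{2x}{9-7x}.
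$$

Put $\epsilon(y)=h(u)-y$, so that $\epsilon(0)=\epsilon(1)=0$. Every rank-one POVM has $\sum_ip_iy_i=2/11$, and hence

$$
S^A(\Pi)=\frac2{11}+\sum_ip_i\,\epsilon(y_i).
$$

Take the POVM with elements $\frac{59}{81}|0\rangle\langle0|$ and $\frac1{162}|\psi_\pm\rangle\langle\psi_\pm|$, where $|\psi_\pm\rangle=\sqrt{22}\,|0\rangle\pm9|1\rangle$. Its outcomes have $y=0$ and $y=0.45$. Since $\epsilon(0.45)=-0.01490\ldots$,

$$
S^A_{\min}\le\frac2{11}+\frac2{11}\,\frac{\epsilon(0.45)}{0.45}<\frac2{11}-0.006 .
$$

Now consider a von Neumann measurement, labelled so that $x\le\frac12$. Its second outcome has $y'=2(1-x)/(2+7x)$, and $y\le2/11\le y'$. We must show that

$$
(9-7x)\,\epsilon(y)+(2+7x)\,\epsilon(y')\ge0 . \tag{5.2}
$$

Equality holds at $x=0$.

By Proposition 1, $\epsilon$ is concave and then convex. Its inflection lies between $y=2/11$, where $\Lambda=1.119$, and $y=0.3$, where $\Lambda=1.178$. The first term of (5.2) is therefore concave in $x$, being the perspective of a concave function.

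On each range of $x$ in the table below, we replace $\epsilon(y')$ by its tangent at $y_0$. These tangents lie below $\epsilon$ on the convex part. Only the last range reaches the concave part. There the tangent also stays below $\epsilon$, because at $2/11$ it equals $-0.00035$ while $\epsilon(2/11)=0.00051$.

After this replacement the second term of (5.2) is affine in $x$. The resulting lower bound is concave, so only the ends of each range need checking:

| Range of $x$ | $y_0$ | Tangent | Lower bound at the two ends |
|---|---|---|---|
| $[0,\,0.05]$ | 1 | $-0.082021\,(1-y')$ | exactly $0$, and $0.0006$ |
| $[0.05,\,0.16]$ | 0.63 | $-0.022040+0.007875\,y'$ | $0.0007$, $0.0009$ |
| $[0.16,\,0.27]$ | 0.45 | $-0.000456-0.032107\,y'$ | $0.0011$, $0.0009$ |
| $[0.27,\,0.5]$ | 0.30 | $0.010992-0.062384\,y'$ | $0.0012$, $0.0009$ |

This proves (5.2). ∎

Theorems 2 and 3 together establish (1.2).

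## VI. States that require four elements

The sufficiency of three elements for $X$-states [3, 4] depends on the position of $\mathbf r_A$ as well as on the ellipsoid. To show this, we first solve a polynomial model.

**Proposition 5:** There is a polynomial $P(\mathbf n)=-n_3^3+\alpha n_3^2+\beta n_2^2+(\text{affine terms})$ which is nonnegative on the unit sphere and vanishes there at exactly four non-coplanar points.

*Proof:* In the $(\tau,y)$ plane let

$$
P_0=y^2-\tau(\tau+4)^2,\qquad G=y^2-384y+17\tau^2+1275\tau+603 .
$$

The zeros of $P_0$ are the isolated point $(-4,0)$ and the branch $(\mu^2,\mu^3+4\mu)$, $\mu\in\mathbb R$. On this branch,

$$
G=(\mu-1)^2(\mu-3)^2(\mu^2+8\mu+67)\ge0 .
$$

Thus the open ellipse $G<0$ misses the branch. It contains $(-4,0)$, near which $P_0\ge0$. By connectedness, $P_0\ge0$ on the closed ellipse. Its zeros there are the interior point $(-4,0)$ and the boundary points $(1,5)$ and $(9,39)$. These three points are not collinear.

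Translate and rescale the two coordinates so that the ellipse becomes $n_2^2+n_3^2\le1$, with $n_3$ an increasing function of $\tau$. A positive multiple of $P_0$ then has the required form. On the sphere, the interior zero lifts to two points and each boundary zero lifts to one. ∎

**Theorem 4:** *There is a nonempty open set of two-qubit states for which every optimal POVM has at least four elements. It contains states obtained from $X$-states by an invertible filter on $B$.*

*Proof:* Consider the $X$-state

$$
\rho_\varepsilon=\tfrac14\big[1+\tfrac12\,\sigma_3\otimes1+a_1\,\sigma_1\otimes\sigma_1+a_2\,\sigma_2\otimes\sigma_2+\varepsilon\,\sigma_3\otimes\sigma_3\big],
$$

with $a_l^2=\nu\varepsilon^2+x_l\varepsilon^3$ for $l=1,2$, and $\nu=1+h''/(2h')>1$. All derivatives of $h$ are taken at $u=1/4$. The state is positive definite for small $\varepsilon>0$, and

$$
u(\mathbf n)=\tfrac14+\varepsilon n_3+\varepsilon^2\big[\nu-(\nu-1)n_3^2\big]+\varepsilon^3\big(x_1n_1^2+x_2n_2^2\big).
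$$

The choice of $\nu$ cancels the term $\varepsilon^2n_3^2$ in the Taylor expansion of $h(u)$. Up to affine functions of $\mathbf n$,

$$
h(u(\mathbf n))=\varepsilon^3\big[\Gamma n_3^3+h'\,(x_1n_1^2+x_2n_2^2)\big]+O(\varepsilon^4),\qquad \Gamma=\frac{h'h'''-3h''^2}{6h'}.
$$

By (2.4), $\Gamma<0$. Since $n_1^2=1-n_2^2-n_3^2$, we can choose $x_1$ and $x_2$ so that, uniformly on the sphere,

$$
h(u(\mathbf n))=(\text{affine terms})+\varepsilon^3|\Gamma|\,P(\mathbf n)+O(\varepsilon^4). \tag{6.1}
$$

Let $\mathbf b$ be the centroid of the four zeros of $P$, and let $\omega=\frac12(1+\mathbf b\cdot\boldsymbol\sigma)$. Apply the filter $\sqrt{2\omega}$ to qubit $B$. Through $\sqrt\omega\,E_i\sqrt\omega=p_i\Pi_{\mathbf n_i}$, rank-one POVMs $\{E_i\}$ on the filtered state correspond to distributions $\{p_i,\mathbf n_i\}$ on the sphere with mean $\mathbf b$. Their conditional entropy is $\sum_ip_ih(u(\mathbf n_i))$, and the affine terms in (6.1) contribute a constant.

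The uniform distribution on the four zeros has $\sum_ip_iP(\mathbf n_i)=0$. The point $\mathbf b$ is not in the convex hull of any three zeros. By compactness, the same sum has a positive minimum over distributions with mean $\mathbf b$ and at most three points. For small $\varepsilon$, four elements therefore do strictly better than any rank-one POVM with at most three.

Here $M$ is invertible, so strict concavity of the entropy forces every optimal POVM to be of rank one. Both the invertibility and the strict gap persist under small changes of the state. ∎

## VII. Exactly solvable states

The exact solutions for $X$-states need much less symmetry than those states possess. Let the correlation ellipsoid have semi-axes $a_1>a_2\ge a_3>0$. Assume only that its centre is orthogonal to the major axis, so that in coordinates along the axes it is $(0,z_2,z_3)$. This single condition leaves fourteen parameters. Rank-one POVMs correspond to convex decompositions of $\mathbf r_A$ into points of the surface [3, 14].

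Eliminating $r_1^2$ by the equation of the surface gives $u=\lambda-V(\mathbf r)^2$, where

$$
\lambda=a_1^2\Big[1+\sum_{l=2,3}\frac{z_l^2}{a_1^2-a_l^2}\Big],\qquad
V(\mathbf r)^2=\sum_{l=2,3}\Big(\frac{a_1^2}{a_l^2}-1\Big)(r_l-d_l)^2,\qquad d_l=\frac{a_1^2z_l}{a_1^2-a_l^2}.
$$

Let $v_0$ be the minimum of $V\geq0$ on the surface, attained at a purest point $\mathbf r_0$. Let $\check\varphi$ be the convex envelope of $\varphi_\lambda$ on $[v_0,\sqrt\lambda]$. By Proposition 1, $\check\varphi$ is affine on an interval $[v_0,v_1]$ and equals $\varphi_\lambda$ beyond it.

If $\varphi_\lambda$ is convex on this range, then $v_1=v_0$. Otherwise $v_1>v_0$ solves

$$
\varphi_\lambda(v_1)-\varphi_\lambda(v_0)=(v_1-v_0)\,\varphi_\lambda'(v_1),
$$

with $v_1=\sqrt\lambda$ if there is no solution.

**Theorem 5:**

(a) *If $V(\mathbf r_A)\ge v_1$, then $S^A_{\min}=h\big(\lambda-V(\mathbf r_A)^2\big)$, and a von Neumann measurement is optimal.*

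(b) *Let $v_1>v_0$. Suppose that two surface points $\mathbf r_\pm$ with $V=v_1$ project, in the $(r_2,r_3)$ plane, onto the ray from $(d_2,d_3)$ through the projection of $\mathbf r_0$. If $\mathbf r_A$ lies in the triangle $\mathbf r_0\mathbf r_+\mathbf r_-$, then the POVM with these three conditional states is optimal, and*

$$
S^A_{\min}=\frac{[v_1-V(\mathbf r_A)]\,\varphi_\lambda(v_0)+[V(\mathbf r_A)-v_0]\,\varphi_\lambda(v_1)}{v_1-v_0}.
$$

*Proof:* The function $V$ is convex, and $\check\varphi$ is convex and increasing. Every decomposition of $\mathbf r_A$ therefore satisfies

$$
\sum_ip_i\,\varphi_\lambda\big(V(\mathbf r_i)\big)\ge\check\varphi\Big(\sum_ip_iV(\mathbf r_i)\Big)\ge\check\varphi\big(V(\mathbf r_A)\big).
$$

In case (a), the chord through $\mathbf r_A$ parallel to the major axis attains this bound, since $V$ is constant along it. In case (b), $V$ is affine on the triangle and $\check\varphi$ is affine on $[v_0,v_1]$, so the vertices attain it. ∎

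**Remark 2:** Cases (a) and (b) are families of fourteen and thirteen parameters, compared with eleven for $X$-states. On $X$-states they give the horizontal and three-element solutions of [3, 4]. For $\lambda\le1$, case (a) is the known situation in which the bounds of Yu *et al.* coincide [12]. The new range is $\lambda>1$ outside the $X$-states. ∎

## VIII. Comparison with earlier work

***Von Neumann measurements.*** Galve, Giorgi, and Zambrini proved that these are optimal for states of rank two [5]. For ranks three and four their evidence was numerical, and the largest gap in their sample was of order $10^{-3}$. Namkung *et al.* found a gap of $0.0016$ [15]. Theorem 2 covers every state, and Theorem 3 shows that these searches underestimate the worst case considerably.

***The ARA formula.*** Huang estimated its worst error relative to von Neumann measurements as $0.0021$ nat [16]. Allowing POVMs, Namkung *et al.* reported a worst error of $0.004565$ bit [15]. For $\rho_*$ the ARA value is $2/11$, so the error exceeds $0.006$ bit. The guaranteed accuracy of (3.2) on all states is thus within $0.001$ bit of the best guarantee that ARA could have on $X$-states alone.

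***General states.*** The concurrence and tangle bounds of [12] were reported to deviate by up to about $0.1$ bit on random states. The linear-entropy measurement of [12, 13] gives an upper bound that is usually very accurate. We know of no earlier closed formula with a proved uniform error comparable to that of Theorem 1.

***Four elements.*** Hayashi *et al.* found numerically a qubit channel whose Holevo capacity requires four inputs [17]. Theorem 4 is an analytic counterpart for discord.

***Entanglement and capacity.*** Any rank-two state of a $2\times n$ system is purified by one qubit $B$. By the Koashi–Winter relation [18], its entanglement of formation equals $S^A_{\min}$ of the resulting two-qubit state. Hence (3.2) gives this entanglement to within $0.007$ ebit, and some two-term decomposition is within $0.009$ ebit of the optimum.

Similarly, the pure-state input ensembles of a qubit channel with a fixed average correspond to rank-one POVMs on a purifying qubit. Theorem 2 then shows that two signal states achieve the Holevo capacity of every qubit channel to within $0.009$ bit. Wu has shown that this capacity is additive for all qubit channels [19], so the same statement holds for the classical capacity.

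## Appendix: Constants for Theorem 2

Write $J(r)=1-h(r^2)$. Then

$$
g(J(r))=r^2,\qquad g'(J(r))=\frac{2r\ln2}{{\rm artanh}\,r}.
$$

For $t=J(r)$ the parabola is $Q(j)=q_1j-q_2j^2$, with

$$
q_1=\frac{2r^2}{t}-g'(t),\qquad q_2=\frac{r^2/t-g'(t)}{t},\qquad \Delta(1)=q_1-q_2-1 .
$$

*Choice of $\gamma$.* By (4.4), $\Delta(j)/(t-j)$ is concave on $[0,t]$. It therefore lies below its tangent $\alpha+\beta j$ at any point $j_*$. We take $j_*=J(0.70)=0.390160$ in rows 1–3 and $j_*=J(0.78)=0.500084$ in rows 4–6. The arithmetic–geometric mean inequality gives

$$
\frac{\Delta(j)}{1-j}\le\frac{(t-j)(\alpha+\beta j)}{1-j}\le\Big(\sqrt{\alpha+\beta}-\sqrt{\beta(1-t)}\Big)^2 .
$$

The listed $\gamma$ exceeds the last expression.

**Table I.** The six parabolas.

| Row | $r$ | $t$ | $q_1$ | $q_2$ | $\Delta(1)$ | $\alpha$ | $\beta$ | $\gamma$ |
|---|---|---|---|---|---|---|---|---|
| 1 | 0.93 | 0.781122 | 1.437093 | 0.422264 | 0.014829 | 0.0113 | 0.0131 | 0.0106 |
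| 2 | 0.95 | 0.831339 | 1.452235 | 0.441020 | 0.011215 | 0.0120 | 0.0242 | 0.0161 |
| 3 | 0.96 | 0.858559 | 1.462934 | 0.453676 | 0.009258 | 0.0125 | 0.0321 | 0.0208 |
| 4 | 0.97 | 0.887639 | 1.477312 | 0.470133 | 0.007179 | 0.0256 | 0.0149 | 0.0258 |
| 5 | 0.98 | 0.919207 | 1.498318 | 0.493365 | 0.004953 | 0.0271 | 0.0292 | 0.0358 |
| 6 | 0.99 | 0.954585 | 1.534903 | 0.532351 | 0.002552 | 0.0294 | 0.0559 | 0.0585 |

*Choice of $\kappa$.* In row 1 we have $\beta t<\alpha$, so $\Delta(m)\le(t-m)(\alpha+\beta m)\le t\alpha$. In row 6 we have $m>t$ and take $\kappa=\Delta(1)$.

For the other rows, convexity of $\Delta(j)/j$ shows that $\Delta(j)/[j(t-j)]$ decreases on $(0,t)$. Hence $\Delta$ decreases on $[t/2,t]$, and we already know that it increases on $[t,1]$. Its maximum over the range of $m$ is therefore at an end. In rows 2–5 the left end gives the larger value, namely $0.00593$, $0.00429$, $0.00323$ and $0.00161$.

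The ranges of $m$ are separated by the points $J(0.82)$, $J(0.88)$, $J(0.918)$, $J(0.955)$ and $J(0.994)$.

**Table II.** The bounds obtained from (4.5).

| Row | Range of $m$ | $\kappa$ | $\xi\le$ | $\delta\le$ |
|---|---|---|---|---|
| 1 | 0 to 0.563530 | 0.0089 | 0.00201 | 0.00880 |
| 2 | 0.563530 to 0.672555 | 0.0060 | 0.00114 | 0.00880 |
| 3 | 0.672555 to 0.753141 | 0.0044 | 0.00071 | 0.00896 |
| 4 | 0.753141 to 0.844744 | 0.0033 | 0.00051 | 0.00896 |
| 5 | 0.844744 to 0.970536 | 0.0017 | 0.00018 | 0.00890 |
| 6 | 0.970536 to 1 | $\Delta(1)$ | 0.00256 | 0.00856 |
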